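# Exact finite-size scaling of the percolation threshold in scale-free networks under random and targeted removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The upper critical dimension of percolation on networks has been estimated as $d_c=2/\Theta$, where $N^{-\Theta}$ is the displacement of the peak of the mean second largest cluster size. We prove a scaling law for this mean, uniformly in the occupation probability. Under random removal, the peak lies above the threshold, at a distance of exact order $N^{-1/3}$, for Erdős–Rényi networks and for scale-free networks with degree exponent $\lambda>4$. For $3<\lambda<4$ its width has exact order $N^{-(\lambda-3)/(\lambda-1)}$, and its displacement is at most of that order. Under removal of the highest-degree nodes, the value $\Theta=1/3$ reported for all $\lambda>2$ fails for $\lambda<5/2$. There $\Theta=(\lambda-2)/(\lambda-1)$, the peak has the shape of a stable density, and we obtain the exact amplitude of the displacement.

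---

Many technological and social networks have a degree distribution with a power-law tail, ${\cal P}(k)\sim k^{-\lambda}$ [1]. Such scale-free (SF) networks contain hubs, which Erdős–Rényi (ER) networks lack. The hubs make them resistant to random failures and vulnerable to targeted attacks [2]. They also change the percolation exponents when $\lambda<4$ [3].

These exponents are often summarized by an upper critical dimension $d_c$. Wu *et al.* [4] proposed to measure it through the mean size $\langle S_2\rangle$ of the second largest cluster. They took the position $p_c(N)$ of its peak in networks of $N$ nodes and fitted
$$p_c(N)-p_c\sim N^{-\Theta},\qquad d_c=2/\Theta .\tag{1}$$
Their simulations supported $\Theta=1/3$ for ER networks and for $\lambda>4$, and $\Theta=(\lambda-3)/(\lambda-1)$ for $3<\lambda<4$. For targeted attack they showed data at $\lambda=2.5$ and concluded that $\Theta=1/3$ for every $\lambda>2$.

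Limit laws for the cluster sizes are known inside the critical window [5–8] and just above it [9], and the scaling theory and numerics have been refined [10]. To our knowledge, none of this work proves where $\langle S_2\rangle$ peaks. That requires control of the mean at every $p$, and a proof that the amplitude in Eq. (1) is not zero. The closest result is by Janson and Warnke [11], who located the maximum of a different observable, the logarithmic derivative of the ER susceptibility. Here we treat $\langle S_2\rangle$ itself, and find that the conclusion of Ref. [4] on targeted attack must be corrected.

In an ER network each pair of nodes is linked with probability $\mu/N$, where $\mu>1$. SF networks are built as in Ref. [4]. The degrees $D_i$ are independent copies of $D$, with
$$P(D\ge k)=(k/k_{\min})^{1-\lambda}\quad\text{for integers }k\ge k_{\min}\ge2,\qquad \mu=ED .$$
The $\ell=\sum D_i$ half-edges are paired uniformly at random, with loops and multiple links allowed (the Molloy–Reed model). If $\ell$ is odd we add one dead-end half-edge. This changes the sums below by a bounded amount, and we suppress it.

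Under *random removal*, each link is kept independently with probability $p\in[0,1]$. Under *targeted removal*, we keep the $\lfloor pN\rfloor$ nodes of lowest degree, with $p\in[0,\bar p]$ for any fixed $\bar p\in(p_c,1)$. (Ref. [4] does not spell out its control parameter for the attack.) The threshold $p_c$ is the zero of [2]
$$\varepsilon(p)=p\,\frac{E[D(D-1)]}{\mu}-1\ \ \text{(random)},\qquad 
\varepsilon(p)=\frac1\mu\int_0^pQ(u)[Q(u)-1]\,du-1\ \ \text{(targeted)}.\tag{2}$$
Here $Q(u)=\min\{k:P(D\le k)\ge u\}$, and $D$ is Poisson for ER networks. Both functions are increasing and piecewise linear.

Our first result is that, in every row of Table I,
$$\sup_p\Big|N^{-\rho}\langle S_2\rangle-\Phi\big(N^{\Theta}\varepsilon(p)\big)\Big|\longrightarrow0,\tag{3}$$
where $\Phi$ is continuous, positive, and vanishes at $\pm\infty$.

| Removal | Network | $\Theta$ | $\rho$ | Sign of amplitude |
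|---|---|---|---|---|
| random | ER, or $\lambda>4$ | $1/3$ | $2/3$ | positive |
| random | $3<\lambda<4$ | $\frac{\lambda-3}{\lambda-1}$ | $\frac{\lambda-2}{\lambda-1}$ | not determined |
| targeted | $\lambda>5/2$ | $1/3$ | $2/3$ | positive |
| targeted | $\lambda=5/2$ | $1/3$ | $2/3$ | not determined |
| targeted | $2<\lambda<5/2$ | $\frac{\lambda-2}{\lambda-1}$ | $\frac13+\frac{\lambda-2}{\lambda-1}$ | negative |

*Table I. The exponents in Eq. (3), and the sign of the amplitude in Eq. (1).*

Let $p_c(N)$ be any maximizer of $\langle S_2\rangle$. By Eq. (3), the sequence $N^\Theta\varepsilon(p_c(N))$ is bounded and its limit points maximize $\Phi$. Hence $p_c(N)-p_c=O(N^{-\Theta})$ in every row. Equation (3) also shows that the width of the peak at half height has exact order $N^{-\Theta}$.

Our second result is that, in the rows marked positive and for all large $N$,
$$cN^{-1/3}\le p_c(N)-p_c\le CN^{-1/3}.\tag{4}$$
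Throughout, $c$ and $C$ are positive constants that may change from line to line.

Our third result is that, under targeted removal with $2<\lambda<5/2$,
$$N^{\frac{\lambda-2}{\lambda-1}}\,[p_c(N)-p_c]\longrightarrow\frac{b\,m_\lambda}{K_c(K_c-1)}<0,\qquad b=k_{\min}|\Gamma(2-\lambda)|^{1/(\lambda-1)}.\tag{5}$$
Here $K_c=Q(p_c)$, and $m_\lambda$ is the mode of the stable variable $Y$ defined by $Ee^{-vY}=\exp(v^{\lambda-1})$ for $v\ge0$.

In the two rows marked "not determined" we do not exclude that $\Phi$ peaks exactly at $0$. There the exponent is exact for the width but gives only an upper bound on the displacement. Random removal at $\lambda=4$ is not treated.

To prove Eq. (3), it suffices to show that $N^{-\rho}\langle S_2\rangle\to\Phi(t)$ along every sequence with $N^\Theta\varepsilon(p)\to t\in[-\infty,\infty]$, where $\Phi(\pm\infty)=0$. Continuity of $\Phi$ and uniformity then follow by taking subsequences.

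**We begin with a bound on $S_2$ that holds at every $p$.** Consider a Molloy–Reed network of at most $CN$ nodes with independent, possibly deterministic, degrees $d_i$. Keep each link with probability $q$. Put $\bar\ell=E\ell$ and
$$F(y)=1-y-\frac1{\bar\ell}\sum_iE\big[d_i(1-qy)^{d_i-1}\big],\qquad \delta=F'(0).$$
The function $F$ is concave and $F(0)=0$. Assume that, for some $a\in(1,2]$:

(a) $\bar\ell\ge cN$, and $\sum_iE[d_i^2\min(1,d_iy)]\le CNy^{a-1}$ for $0<y\le1$.

(b) Either $\delta\le-c$, or $-F''(y)\ge cy^{a-2}$ for $0<y\le1/2$.

For an integer $1\le k\le N$ let $\sigma=|\delta|+(k/N)^{a-1}$, which is bounded by (a). We show that
$$P(S_2>k)\le \frac{CN}{\sigma k^2}.\tag{6}$$
If the degrees are bounded and $a=2$, we show also that
$$P(S_2>k)\le \frac{C}{\sigma^2k}+\frac{CN}{\sigma^5k^4}.\tag{7}$$

The idea is to explore the network until the unexplored part is subcritical, and to show that no large cluster has been completed by then. Let $y_0=c_1k/N$, with $c_1\le1/2$ so small that $\bar\ell y_0\le k/2$. We first find $y_1\in[y_0,1-c]$ such that
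$$F'(y_1)\le-c\sigma,\qquad\text{and, if }y_1>y_0,\quad F(y)\ge c\sigma y\ \text{ on }[0,y_1].\tag{8}$$

If $\delta\le-c$, take $y_1=y_0$. Otherwise let $h(y)=\delta-F'(y)$, whose average over $[0,y]$ is $\bar h(y)=\delta-F(y)/y$. Condition (a) gives $h(y)\le Cy^{a-1}$, and (b) gives
$$h(y)-\bar h(y)=\frac1y\int_0^yv|F''(v)|\,dv\ge cy^{a-1}.$$
Thus $h\ge cy^{a-1}$ and $\bar h\le\vartheta h$ for a constant $\vartheta\in(0,1)$. If $h(y_0)\ge2\delta/(1+\vartheta)$, then $y_1=y_0$ again works.

In the remaining case $\delta\ge c\sigma$. As long as $h(y)\le2\delta/(1+\vartheta)$, we have $F(y)\ge\kappa\delta y$ with $\kappa=(1-\vartheta)/(1+\vartheta)$. Since $F(y)\le1-y$, the function $h$ reaches this level at some $y_1<1$. There $F'(y_1)=-\kappa\delta$ and $1-y_1\ge\kappa\delta y_1\ge cy_1^a$. This proves Eq. (8).

We use the continuous-time exploration of Janson and Luczak [12], with marks added for the removed links. Each half-edge has an independent lifetime, uniform on $[0,1]$, and is independently open with probability $q$. All nodes start asleep, and we repeat three steps.

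1. If no awake node has a living half-edge, wake a node that has one. This starts a new cluster.
2. Kill a living half-edge of an awake node, and pair it with the next living half-edge to reach its lifetime.
3. If the latter is open, keep the link and wake its node.

This generates the network one cluster at a time.

Let $L(y)$ be the number of living half-edges at time $y$. When $j$ links remain to be formed, the next one forms at rate $(2j-1)/(1-y)$. We may therefore bound the number of links formed by $J(y)$, the number of $\ell/2$ independent clocks of rate $2/(1-y)$ that have rung. Then $L\ge\ell-1-2J$.

Let $Z_i(y)=0$ if node $i$ has an open half-edge with lifetime at most $y$. Otherwise let $Z_i(y)$ count its half-edges with lifetime above $y$. A sleeping node has exactly $Z_i$ living half-edges. With $W_i=d_i-Z_i$, a cluster can therefore be completed at time $y$ only if
$$\sum_iW_i(y)-2J(y)\le0 .\tag{9}$$
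The left side has mean $\bar\ell(1-y)F(y)$.

Independent nondecreasing processes that start at zero satisfy
$$E\sup_{v\le y}\Big|\sum_i[W_i(v)-EW_i(v)]\Big|^2\le16\sum_iEW_i(y)^2 .$$
To see this, symmetrize with random signs, and write each $W_i$ as an average of single steps of height $W_i(y)$. Then use Jensen's inequality, order the steps in time, and apply Doob's inequality.

Here $EW_i(y)^2\le E[d_i^2\min(1,d_iy)]$. The maximal inequality also applies to $J$ given $\ell$, and $\operatorname{Var}\ell\le CN$. So the largest deviation on $[0,y]$ of the left side of Eq. (9) from its mean has second moment at most $CNy^{a-1}$.

Suppose $y_1>y_0$, and apply Chebyshev's inequality and Eq. (8) on the intervals $[2^jy_0,2^{j+1}y_0]$. Summing over $j$, the probability that any cluster is completed during $[y_0,y_1]$ is at most $C\Delta$, where
$$\Delta=\frac{y_0^{a-3}}{N\sigma^2}\le\frac{CN}{\sigma k^2}.$$
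Completing a cluster of more than $k$ nodes by time $y_0$ requires $J(y_0)\ge k$. This has probability at most $C/k\le C\Delta$. Only one cluster is in progress at time $y_1$, so it remains to bound the clusters of the nodes still asleep at that time.

At time $y_1$, the sum $U=q\sum_iZ_i(Z_i-1)$ has mean $\bar\ell(1-y_1)^2[1+F'(y_1)]$. By (a) and $z^2e^{-z}\le\min(1,z)$, its variance is at most
$$q^2\sum_iE\big[d_i^4e^{-qy_1d_i}\big]\le CNy_1^{a-3}.$$
Also $\ell-2J(y_1)$ has mean $\bar\ell(1-y_1)^2$ and variance at most $CN$. Outside an event of probability $C\Delta$, we thus have $L\ge cN$ and $U\le(1-\eta)L$, with $\eta=c\sigma$.

Given the past, the unpaired half-edges are still paired uniformly. Explore the cluster of a sleeping node $v$ within the sleeping nodes, one half-edge at a time. Let $X_j$ be its number of unpaired half-edges after $j$ steps, and let $T$ be the first zero of $X_j$. For $j<k':=\lceil\min(k,\eta L/4)\rceil$, the drift of $X_j$ is at most
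$$-1+\frac U{L-2j}\le-\frac\eta2 .$$
Note that $k'\ge ck$, because $\sigma\ge k/N$. Optional stopping gives $P(T\ge k')\le2Z_v/(\eta k')$. A cluster of more than $k$ nodes contains more than $k$ starting nodes with $T\ge k'$. Summing over $v$ and dividing by $k$ proves Eq. (6).

For bounded degrees, $\exp(c\eta X_j+c'\eta^2j)$ is a supermartingale up to $\min(T,k')$, for suitable constants $c,c'$. Hence
$$P(T\ge k')\le\frac{e^{c\eta Z_v}-1}{e^{c'\eta^2k'}-1}\le\frac C{\eta^5k^3}.\tag{10}$$
Since $\Delta\le C/(\sigma^2k)$ when $a=2$, this proves Eq. (7).

For random removal in SF networks, take $q=p$ and $a=\min(\lambda-2,2)$, so that $\delta=\varepsilon(p)$. Condition (a) follows from the tail of $D$. For (b), either $p\le p_c/2$ and $\delta\le-1/2$, or
$$-F''(y)\ge c\,E[D^3;\,3\le D\le C/y]\ge cy^{a-2}.$$

An ER network with given degrees is a Molloy–Reed network conditioned to be simple. That event has probability bounded below when $\sum d_i^2=O(\ell)$ [13]. The sums $\sum d_i^j$ for $j\le3$, and the number of nodes of degree 3, have variance $O(N)$. Compute $\sigma$ with $a=2$ and with $\varepsilon$ in place of $\delta$. Then, outside an event of probability $C/(N\sigma^2)\le CN/(\sigma k^2)$, the degrees satisfy (a), (b) and $|\delta-\varepsilon|\le\sigma/2$. So Eq. (6) holds for ER networks too.

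With $\rho=a/(a+1)$, $\Theta=(a-1)/(a+1)$ and $t=N^\Theta\varepsilon(p)$, Eq. (6) becomes
$$P(S_2>xN^\rho)\le\frac{C}{x^2(|t|+x^{a-1})}.\tag{11}$$
Under random removal, $N^{-\rho}S_2$ is therefore uniformly integrable, and its mean tends to zero as $|t|\to\infty$.

**We now turn to ER networks.** Let $S_1\ge S_2\ge\cdots$ be the cluster sizes. If $N^{1/3}\varepsilon\to t$, the sizes $N^{-2/3}S_i$ converge jointly in law to $x_1>x_2>\cdots$. These are the lengths of the excursions above the running minimum of a Brownian motion with drift $t-v$ at time $v$ [5]. So Eq. (3) holds with
$$\Phi(t)=\phi(t):=Ex_2 .$$
To obtain Eq. (4), we prove that $\phi$ is strictly increasing on $(-\infty,t_0]$ for some $t_0>0$. This is not automatic, because adding a link can reduce $S_2$.

Write the probability of a surviving link as $u=1-e^{-r}=(1+tN^{-1/3})/N$. As $r$ grows, clusters of sizes $i$ and $j$ merge at rate $ij$. Call a cluster large if it has more than $k$ nodes, and let $n_k$ count the large clusters. Let $H$ be the total rate at which two non-large clusters merge into a large one, and put
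$$\alpha_j=E[H;\,n_k=j],\qquad \beta_j=E\Big[\sum_{i<i'\le j}S_iS_{i'};\,n_k=j\Big].$$
Then
$$\frac d{dr}P(n_k\ge2)=\alpha_1-\beta_2,\qquad \frac d{dr}P(n_k=2)=\alpha_1-\beta_2-\alpha_2+\beta_3.\tag{12}$$

We compute the latter derivative in a second way. Let $w$ be the probability that two given disjoint large sets, of total size $s$, are both clusters. Then $P(n_k=2)=\sum w\,P_{N-s}(n_k=0)$. The sum is over unordered pairs of sets, and $P_{N-s}$ refers to the network on the other nodes. Differentiating the second factor contributes exactly $-\alpha_2$. Comparison with Eq. (12) gives
$$\frac d{dr}P(S_2>k)=E\Big[\frac{d\ln w}{dr};\,n_k=2\Big]-\beta_3 .$$

Now $w$ is a sum of terms $u^m(1-u)^{M-m}$, with $M=sN-s(s+1)/2$ and $m\ge s-2$. Therefore
$$\frac{d\ln w}{dr}\ge\frac{s-2}u-M\ge\frac{s^2}2-tsN^{2/3}-\frac2u .$$
There are $S_j-S_{j+1}$ integers $k\ge0$ with $n_k=j$. Summing over $k$, with $s=S_1+S_2$, we get
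$$\frac{d\langle S_2\rangle}{dr}\ge E\Big[(S_2-S_3)\Big(\frac{s^2}2-tsN^{2/3}-\frac2u\Big)-(S_3-S_4)(S_1S_2+S_3s)\Big].$$

All moments of $N^{-2/3}S_1$ are bounded [14], uniformly for $t$ bounded above since $S_1$ is monotone. We integrate, using $dr=(1+o(1))N^{-4/3}dt$, and let $N\to\infty$. For $t_1<t_2$ this gives $\phi(t_2)-\phi(t_1)\ge\int_{t_1}^{t_2}\psi(t)\,dt$, with the continuous function
$$\psi(t)=E\Big[(x_2-x_3)\Big(\frac{s^2}2-ts\Big)-(x_3-x_4)(x_1x_2+x_3s)\Big],\qquad s=x_1+x_2 .$$
Introduce the spacings $z_j=j(x_j-x_{j+1})$. Since $x_1x_2+x_3s<3s^2/4$,
$$\psi(t)>\tfrac14E[(z_2-z_3)s^2]-\tfrac t2E[z_2s].\tag{13}$$

We claim that the first expectation is nonnegative. Janson and Spencer [14] showed that the points $x_i$ have intensity
$$g(x)\,e^{-[(x-t)^3+t^3]/6},\qquad g(x)=(2\pi)^{-1/2}x^{-5/2}\,Ee^{x^{3/2}{\cal A}},$$
where ${\cal A}\ge0$ is the area of a normalized Brownian excursion. They also showed that, given a point at $x$ (in the Palm sense), the other points follow the law at parameter $t-x$.

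Apply this three times. The exponential factors combine into a function of $x_1+x_2+x_3$. Given this sum and $x_4$, the density of $(x_1,x_2,x_3)$ is therefore proportional to $g(x_1)g(x_2)g(x_3)$. It lives on the simplex of positive $(z_1,z_2,z_3)$ with fixed sum, because $z_1+z_2+z_3=x_1+x_2+x_3-3x_4$.

Exchanging $z_2$ and $z_3$ preserves this simplex and its Lebesgue measure. If $z_2-z_3=6\zeta>0$, the exchange sends $(x_1,x_2,x_3)$ to the ordered triple $(x_1-\zeta,\,x_2-\zeta,\,x_3+2\zeta)$. This lowers $s$. It also lowers $g(x_1)g(x_2)g(x_3)$, because the old triple majorizes the new one and $\ln g$ is convex. Convexity holds since $g$ is a mixture of the log-convex functions $x^{-5/2}e^{x^{3/2}{\cal A}}$.

Pairing each configuration with its image proves the claim. By Eq. (13), $\psi>0$ for $t\le0$, and by continuity up to some $t_0>0$. Every maximizer of $\phi$ is thus at least $t_0$, which proves Eq. (4) for ER networks.

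**For SF networks we use two limit theorems of Dhara *et al.*** Both concern Molloy–Reed networks with deterministic degrees $\hat d_i$ whose empirical law converges to a law with mean $\hat\mu$ and positive mass at 1. Put $\hat\nu=\sum\hat d_i(\hat d_i-1)/\sum\hat d_i$.

(i) Suppose that the third moment converges to the finite third moment of the limit law, and that $N^{1/3}(\hat\nu-1)\to t$. Then $N^{-2/3}S_2$ converges in law to $Ax_2$, taken at parameter $Bt$. The constants $A,B>0$ depend only on the limit law. This is Theorem 1 of Ref. [7], after Brownian scaling. We write $\phi_*(t)=A\phi(Bt)$.

(ii) Let $3<\lambda<4$, with $\Theta,\rho$ as in the second row of Table I. Suppose that the first two moments converge to those of the limit law, and that $N^\Theta(\hat\nu-1)\to t$. Suppose also that the ordered degrees, divided by $N^{1/(\lambda-1)}$, converge in the 3-norm to $(\theta_i)$, where $\sum\theta_i^3<\infty=\sum\theta_i^2$. Then $N^{-\rho}S_2$ converges in law to the second longest excursion length $\gamma_2(\theta,t)$ of
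$$v\mapsto tv+\sum_i\theta_i\big(\mathbf 1\{\xi_i\le v\}-\theta_iv/\hat\mu\big),$$
where the $\xi_i$ are independent exponential variables of rate $\theta_i/\hat\mu$ (Theorem 1 of Ref. [8]). All excursions are finite [8] and jumps occur at arbitrarily late times, so $\gamma_2>0$.

Under either kind of removal, the surviving network is a Molloy–Reed network given its degrees $\hat d_i$ [15]. Let $\ell_0$ and $R_N$ be the sums of $D_i$ and of $D_i(D_i-1)$ over the kept nodes. Put $q=p$ for random removal and $q=1$ for targeted removal. Condition on the $D_i$, with $\ell_0$ and $\ell$ of order $N$ and $p\to p_c$.

The number of surviving half-edges has mean $q\ell_0^2/\ell+O(1)$ and variance $O(N)$. Given this number, they form a uniform subset of the $\ell_0$ candidates. The $\hat d_i$ are then negatively associated [16], so $\sum\hat d_i(\hat d_i-1)$ has variance at most $\sum_{\rm kept}D_i^3$. Consequently
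$$\hat\nu=\frac{qR_N}\ell+O_P\Big(N^{-1}\Big[\sum_{\rm kept}D_i^3\Big]^{1/2}\Big).\tag{14}$$
The empirical law of the $\hat d_i$ converges to a binomial thinning of the law of the kept degrees, which has mass at 1. Its moments converge whenever those of the kept degrees do, because $\hat d_i\le D_i$.

For random removal with $\lambda>4$ we have $ED^3<\infty$. The Marcinkiewicz–Zygmund law and Eq. (14) give $\hat\nu=1+\varepsilon+o_P(N^{-1/3})$. By (i) and Eq. (11), $\Phi=\phi_*$. All its maximizers are positive, so Eq. (4) follows.

For $3<\lambda<4$, the sample second moment fluctuates on the scale of the window. We use the series representation of stable limits [17]. The ordered values of $N^{-1/(\lambda-1)}D_i$ converge in law to $k_{\min}\Gamma_i^{-1/(\lambda-1)}$, where the $\Gamma_i$ are the points of a unit-rate Poisson process. Jointly, $N^\Theta(p_cR_N/\ell-1)$ converges to a centered stable variable $V$.

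The convergence of the degrees holds in the 3-norm, because
$$N\,E[D^3;\,D\le zN^{1/(\lambda-1)}]\le Cz^{4-\lambda}N^{3/(\lambda-1)}.$$
Thinning multiplies the large degrees by $p_c+o_P(1)$, and the error in Eq. (14) is $o_P(N^{-\Theta})$. By Skorokhod's representation, (ii) and Eq. (11), Eq. (3) holds with
$$\Phi(t)=E\gamma_2(\theta,t+V),\qquad\theta_i=p_ck_{\min}\Gamma_i^{-1/(\lambda-1)},\qquad\hat\mu=p_c\mu .$$

**Finally we consider targeted removal.** The hubs are gone, but their half-edges still absorb links of the kept nodes. The threshold of a given sample therefore depends on the total degree $\ell$, which has infinite variance for $\lambda\le3$.

Fix $K$ with $P(D\le K)>\bar p$, and let ${\cal F}$ record the values $\min(D_i,K+1)$. Except on an event of exponentially small probability, which we discard, between $cN$ and $(1-\bar p)N$ nodes have degree above $K$. The kept degrees are then at most $K$ and are determined by ${\cal F}$. Moreover,
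$$R_N=\mu N[1+\varepsilon(p)]+O_P(N^{1/2}).$$
Given ${\cal F}$, the law of the surviving network depends on the remaining degrees only through $\ell$. Put
$$G(j)=E[S_2\mid{\cal F},\ell=j],\qquad\tau_j=N^{1/3}(R_N/j-1).$$
We claim that
$$G(j)\le CN^{2/3}(1+|\tau_j|)^{-5/4}.\tag{15}$$

Following Janson [15], replace each removed node by one leaf for each of its half-edges. This cannot decrease $S_2$. It gives a network of bounded degrees with $q=1$ and $\delta=R_N/j-1$.

Suppose first that $j\le2K^2N$, so that (a) holds with $a=2$. Nodes of degree 2 contribute at most $j-(1-\bar p)N$ to $R_N=j(1+\delta)$. Hence either $\delta\le-c$, or at least $cN$ kept nodes have degree 3 or more. This gives (b). Summing Eq. (7) over $k$, with $\tau=|\tau_j|$, yields
$$G(j)\le1+CN^{2/3}\int_0^\infty\min\Big\{1,\ \frac1{x(\tau+x)^2}+\frac1{x^4(\tau+x)^5}\Big\}\,dx .$$
This implies Eq. (15), since $\tau\le CN^{1/3}$.

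If $j>2K^2N$, then $\delta\le-1/2$. We apply Eq. (10) at time zero with $\eta=1/3$, starting only from kept nodes. It gives $P(S_1>k)\le CN/k^4$ for the surviving network, so $G(j)\le CN^{1/4}$. This is again Eq. (15).

Equation (7) also gives uniform integrability. By Eq. (14) and (i),
$$N^{-2/3}G(j)\to\phi_*(\tau)\qquad\text{whenever }p\to p_c\text{ and }\tau_j\to\tau\in\mathbb R.\tag{16}$$
In particular, $\phi_*$ is integrable, by Eq. (15).

For $\lambda>5/2$ we have $ED^{3/2}<\infty$, so $\ell=\mu N+o_P(N^{2/3})$. If $N^{1/3}\varepsilon\to t\in[-\infty,\infty]$, then $\tau_\ell\to t$ in probability. Equations (15) and (16) give $\Phi=\phi_*$, and Eq. (4) follows.

For $2<\lambda<3$, put $b_N=bN^{1/(\lambda-1)}$. Since $E[e^{-vD}-1+vD]\sim(bv)^{\lambda-1}$ as $v\downarrow0$, the variable $(\ell-\mu N)/b_N$ converges in law to $Y$. At $\lambda=5/2$ we have $b_N=bN^{2/3}$, and the preceding argument gives
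$$\Phi(t)=E\phi_*(t-bY/\mu).$$

For $\lambda<5/2$ we have $b_N\gg N^{2/3}$. Given ${\cal F}$, the sum $\ell$ is a constant plus at least $cN$ independent copies of $D$ conditioned on $D>K$. These have span one and lie in the domain of attraction of $Y$, so Gnedenko's local limit theorem [18] applies. Also $E[\ell\mid{\cal F}]=\mu N+O_P(N^{1/2})$. Writing $f$ for the density of $Y$, we obtain $b_NP(\ell=j\mid{\cal F})\le C$ and
$$\sup_j\Big|b_NP(\ell=j\mid{\cal F})-f\Big(\frac{j-\mu N}{b_N}\Big)\Big|\to0\quad\text{in probability}.\tag{17}$$

Let $N^\Theta\varepsilon\to t$, with $\Theta=(\lambda-2)/(\lambda-1)$. For a large constant $\Lambda$, split the sum $E[S_2\mid{\cal F}]=\sum_jP(\ell=j\mid{\cal F})\,G(j)$ into three ranges.

- The terms with $j>2K^2N$ contribute at most $CN^{1/4}=o(N^{4/3}/b_N)$.
- For the other terms, $|\tau_j|\ge c|j-R_N|N^{-2/3}$. By Eq. (15), those with $|j-R_N|>\Lambda N^{2/3}$ contribute at most $C\Lambda^{-1/4}N^{4/3}/b_N$.
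- For $|j-R_N|\le\Lambda N^{2/3}$, Eq. (17) gives $b_NP(\ell=j\mid{\cal F})\to f(\mu t/b)$ uniformly. If $t=\pm\infty$, this limit is zero. If $t$ is finite, consecutive $\tau_j$ differ by $(1+o_P(1))/(\mu N^{2/3})$, and Eq. (16) turns $\sum_jG(j)$ into a Riemann sum.

The same bounds give $E[S_2\mid{\cal F}]\le CN^{4/3}/b_N$, so we may average over ${\cal F}$ by bounded convergence. Letting $\Lambda\to\infty$ proves Eq. (3), with $\rho=4/3-1/(\lambda-1)$ and
$$\Phi(t)=\frac\mu b\,f\Big(\frac{\mu t}b\Big)\int_{-\infty}^\infty\phi_*(\tau)\,d\tau .\tag{18}$$

The density $f$ is unimodal [19] and analytic, so it has a unique maximizer $m_\lambda$. With $\gamma=\lambda-1\in(1,2)$, Fourier inversion gives
$$f'(0)=\frac1\pi\,{\rm Im}\int_0^\infty v\exp\big(v^\gamma e^{-i\pi\gamma/2}\big)\,dv=\frac{\Gamma(2/\gamma)}{\pi\gamma}\sin\frac{2\pi}\gamma<0 .$$
Hence $m_\lambda<0$. By Eq. (18), $\mu N^\Theta\varepsilon(p_c(N))\to bm_\lambda$. The slope of $\mu\varepsilon$ just below $p_c$ is $K_c(K_c-1)$, which proves Eq. (5).

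For $2<\lambda<5/2$, the prescription (1) thus returns
$$\frac2\Theta=\frac{2(\lambda-1)}{\lambda-2}>6 .$$
The value $\lambda=2.5$ tested in Ref. [4] is exactly the boundary of this range. By Eq. (16), a typical degree sequence still has an ER peak of width $N^{-1/3}$. Its position, however, varies between samples by the larger amount $N^{-(\lambda-2)/(\lambda-1)}$, and the averaged curve records that variation. That averaging over disorder can alter a finite-size exponent is known from other systems [20]. Here the disorder is the total degree of the removed hubs.

**References**

[1] R. Albert and A.-L. Barabási, Rev. Mod. Phys. **74**, 47 (2002).

[2] R. Cohen, K. Erez, D. ben-Avraham and S. Havlin, Phys. Rev. Lett. **85**, 4626 (2000); **86**, 3682 (2001). D. S. Callaway, M. E. J. Newman, S. H. Strogatz and D. J. Watts, *ibid.* **85**, 5468 (2000).

[3] R. Cohen, D. ben-Avraham and S. Havlin, Phys. Rev. E **66**, 036113 (2002).

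[4] Z. Wu, C. Lagorio, L. A. Braunstein, R. Cohen, S. Havlin and H. E. Stanley, arXiv:0705.1547.

[5] D. Aldous, Ann. Probab. **25**, 812 (1997).

[6] O. Riordan, Combin. Probab. Comput. **21**, 265 (2012). A. Joseph, Ann. Appl. Probab. **24**, 2560 (2014). G. Conchon-Kerjan and C. Goldschmidt, arXiv:2002.04954.

[7] S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden and S. Sen, Electron. J. Probab. **22** (2017), arXiv:1605.02868.

[8] S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden and S. Sen, Ann. Inst. H. Poincaré Probab. Statist. **56** (2020), arXiv:1612.00650. Theorem numbers for Refs. [7,8] follow the arXiv versions.

[9] R. van der Hofstad, S. Janson and M. Luczak, arXiv:1611.05728.

[10] L. Cirigliano, G. Timár and C. Castellano, arXiv:2408.05125. *Finite-size scaling of percolation on scale-free networks*, arXiv:2507.05998.

[11] S. Janson and L. Warnke, Electron. J. Probab. **23**, no. 1 (2018).

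[12] S. Janson and M. Luczak, Random Struct. Algorithms **34**, 197 (2009).

[13] S. Janson, Combin. Probab. Comput. **18**, 205 (2009).

[14] S. Janson and J. Spencer, Combin. Probab. Comput. **16**, 631 (2007), arXiv:math/0505529.

[15] N. Fountoulakis, Internet Math. **4**, 329 (2007). S. Janson, Electron. J. Probab. **14**, 86 (2009).

[16] K. Joag-Dev and F. Proschan, Ann. Statist. **11**, 286 (1983).

[17] R. LePage, M. Woodroofe and J. Zinn, Ann. Probab. **9**, 624 (1981).

[18] B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables* (Addison-Wesley, 1954), §50.

[19] M. Yamazato, Ann. Probab. **6**, 523 (1978).

[20] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986). F. Pázmándi, R. T. Scalettar and G. T. Zimányi, *ibid.* **79**, 5130 (1997).
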